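\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ke}{K_{\rm e}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{{\rm d}}
\begin{document}

\begin{frontmatter}
\title{Effective Damping of a Periodically Forced Magneto-Rheological Damper of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quarter-car oscillator with a magneto-rheological damper, excited by a periodic road at frequency $\omega$. The usual averaged damping characteristic neglects the action of the damper on the fast motion. We retain this action and prove that the resulting splitting reproduces the displacement and the velocity with an error of order $1/\omega$ relative to the initial disturbance. The constants are explicit and independent of the yield force and of the amplitude and shape of the road. The bound grows only logarithmically in time and stops growing after the viscous relaxation time. It holds for every monotone damper, through sliding, stick-slip and lock-up, and its order in $\omega$ is optimal. The shift of the equilibrium is obtained exactly. The usual characteristic is recovered for weak dampers, while for strong ones its error does not vanish as $\omega\to\infty$.
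\end{abstract}
\begin{keyword}
magneto-rheological damper, dry friction, averaging, error bounds
\end{keyword}
\end{frontmatter}
{\em PACS}: 83.80.Gv, 05.45.-a, 46.40.-f

\section{Introduction}

The yield force of a magneto-rheological (MR) damper can be varied over a wide range by a magnetic field, and is commonly described by the Bingham model \cite{Spencer}. When a car moves quickly over a rough road, the fast vibration changes the damping felt by the slow motion of the body. Borowiec, Litak and Kasperek \cite{BLK} found this effective damping by a formal two-scale expansion. Their calculation gives no error estimate. It also requires the damper force to be small compared with the inertial force of the excitation, which need not be true in a strong field.

In this paper we remove the restriction on the damper force and bound the error. The main result is Eq.~(\ref{main}). To our knowledge it is the first error bound for such a splitting which is uniform in the damping law and in the excitation.

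The paper has four sections. The model and the known formula are given in Sec.~2. In Sec.~3 we construct the effective characteristic, prove the bound and apply the results to the Bingham damper. Sec.~4 contains the conclusions.

\section{The model}

In dimensionless form the deflection of the suspension obeys
\begin{equation}\label{model}
\ddot x+K(\dot x)+x\ni f(t).
\end{equation}
The excitation $f$ is bounded and measurable, with period $T=2\pi/\omega$ and zero mean. We write $\av{\cdot}$ for the mean over a period and assume throughout that $\omega\ge5$. For a harmonic road of amplitude $x_0>0$ we have $f=a\sin\omega t$, where $a=\omega^2x_0$, and we put $A=\omega x_0$.

The Bingham characteristic used in Ref.~\cite{BLK} is
\begin{equation}\label{bingham}
K(v)=k_1(1+\alpha\sgn v)v+k_2\sgn v+\Delta k ,
\end{equation}
where we take $k_1,k_2\ge0$ and $|\alpha|\le1$. To allow sticking we set $\sgn0=[-1,1]$, which is why Eq.~(\ref{model}) is written as an inclusion.

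More generally, $K$ may be any finite nondecreasing function on the real line, with its jumps filled by vertical segments. We denote by $c\ge0$ a number such that $K(v)-cv$ is still nondecreasing. For Eq.~(\ref{bingham}) one can take $c=k_1(1-|\alpha|)$. Velocities are absolutely continuous and equations hold almost everywhere. Solutions of Eq.~(\ref{model}) exist in this sense \cite{Filippov}, and the energy estimate shows that they are unique and global.

For a harmonic road, the result of Ref.~\cite{BLK} is the slow equation $\ddot z+K_0(\dot z)+z=0$ with $K_0(V)=\av{K(V-A\cos\omega t)}$. For $|V|\le A$ this gives
\begin{equation}\label{old}
K_0(V)=\frac2\pi(k_2+k_1\alpha V)\arcsin\frac VA
+\frac2\pi k_1\alpha\sqrt{A^2-V^2}+k_1V+\Delta k .
\end{equation}

\section{Calculations and Results}

Equation (\ref{old}) extends the smoothing of dry friction described by Blekhman \cite{Blekhman} and Thomsen \cite{Thomsen}. Later approximate studies treated power-law dampers \cite{Toader}, asymmetric dampers in a two-mass model \cite{Silveira} and contacts with compliance and stiction \cite{Kapelke}. Fidlin and co-workers \cite{FT,FD} adapted averaging to strongly damped systems and showed that strong damping can change the slow dynamics.

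The error estimates known to us do not cover the present problem. The $O(1/\omega)$ bound of Bright \cite{Bright} for differential inclusions needs a Lipschitz constant and grows exponentially with it and with time. The recent higher-order nonsmooth theory of Ref.~\cite{AES} also assumes a locally Lipschitz right-hand side. Iannelli et al.\ \cite{Iannelli} obtain $O(1/\omega)$ for a fixed discontinuous nonlinearity, but the amplitude distribution of the excitation must have a bounded density, which excludes a sinusoid.

We start from Blekhman's idea of solving for the fast motion at frozen slow velocity \cite{Blekhman}, and we drop no term from the fast equation. For a given $V$ we seek a constant $F$ and a $T$-periodic function $\xi$ of zero mean such that
\begin{equation}\label{cell}
\ddot\xi+\xi+\lambda=f+F,\qquad \lambda(t)\in K(W(t)),\qquad W=V+\dot\xi .
\end{equation}
Then $F=\av\lambda$ is the mean damper force. We define the effective characteristic $\Ke(V)$ as the set of all such $F$, and the slow equation as
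\begin{equation}\label{slow}
\ddot z+\Ke(\dot z)+z\ni0 .
\end{equation}
Below we first study Eq.~(\ref{cell}), then estimate the error of Eq.~(\ref{slow}), and finally evaluate $\Ke$.

Put $h=\pi/\omega$ and introduce the periodic kernel
\begin{equation}\label{kernel}
g(t)=\frac{h\cos(t-h)}{\sin h}-1,\qquad 0\le t\le T .
\end{equation}
It has zero mean, it satisfies $\ddot g+g=-1$ inside the period, and $\dot g$ jumps by $T$ at $t=0$. With $(g*u)(t)=T^{-1}\int_0^Tg(s)u(t-s)\dd s$, the differential equation in (\ref{cell}) is therefore equivalent to
\begin{equation}\label{conv}
\xi=g*(f-\lambda),\qquad F=\av\lambda .
\end{equation}
Let $m=1-h\cot h$. From Eq.~(\ref{kernel}) we have $|g|\le m$, $|\dot g|\le h$ and $g^2+\dot g^2\le h^2+m^2$. Both $m$ and $m/h$ increase with $h$, and evaluation at $h=\pi/5$ gives
\begin{equation}\label{numbers}
\frac{m}{1-m}<\frac16,\qquad \frac{\sqrt{h^2+m^2}}{1-m}<\frac4\omega .
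\end{equation}

Let $\delta$ denote the difference between two solutions of Eq.~(\ref{cell}) with the same $K$, but possibly different $V$, $F$ and $f$. Then $\delta\dot W+\delta\lambda=\delta F+\delta f-\delta\xi$. Where $\delta W\ne0$ we multiply by $\sgn\delta W$, as in the $L^1$ theory of monotone equations \cite{BS}, and use $\delta\lambda\sgn\delta W=|\delta\lambda|$. On the set where $\delta W=0$, the derivatives of $\delta W$ and $|\delta W|$ vanish almost everywhere. In both cases
\[
\frac{\dd}{\dd t}|\delta W|+|\delta\lambda|\le|\delta F|+|\delta f|+|\delta\xi| .
\]
We average this and insert $|\delta\xi|\le m\av{|\delta f|+|\delta\lambda|}$, which follows from Eq.~(\ref{conv}). The result is
\[
(1-m)\av{|\delta f|+|\delta\lambda|}\le|\delta F|+2\av{|\delta f|}.
\]
By Eqs.~(\ref{conv}) and (\ref{numbers}), at every instant
\begin{equation}\label{lip}
\begin{split}
\sqrt{\delta\xi^2+\delta\dot\xi^2}&\le\frac4\omega\bigl(|\delta F|+2\av{|\delta f|}\bigr),\\
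|\delta\xi|&\le\frac16\bigl(|\delta F|+2\av{|\delta f|}\bigr).
\end{split}
\end{equation}
This is the key estimate. On a given road the fast motion is a Lipschitz function of the mean \emph{force}, with a small constant which does not involve $K$.

For $\delta f=0$ we can also multiply the difference equation by $\delta\dot\xi$ and average. This gives $\av{\delta\lambda\,\delta\dot\xi}=0$, and hence
\begin{equation}\label{mono}
\delta F\,\delta V=\av{\delta\lambda\,\delta W}\ge c\av{\delta W^2}\ge c\,\delta V^2 .
\end{equation}
Thus $\Ke$ is monotone, with slope at least $c$.

If moreover $\delta V=0$, then $\delta\lambda\,\delta W=0$ almost everywhere. On a maximal interval where $\delta W\neq0$ we would have $\delta\ddot W+\delta W=0$, so its length would be $\pi$. But $\delta W$ has zero mean and vanishes in every period, and $T<\pi$. Therefore $\delta W\equiv0$, and the fast motion is determined by $V$ alone. We write it as $\xi(t;V)$. A dot on $\xi$ always means the derivative at fixed $V$.

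We next show that for every real $\sigma$, Eq.~(\ref{cell}) has a solution with $V+F=\sigma$. The graph of $K$ meets the line $v+\lambda=\sigma$. Moving the origin to that point, we may assume that $0\in K(0)$ and $\sigma=0$. Suppose first that $K$ is continuous. We need a fixed point of
\[
\mathcal TW=-\av{K(W)}+\dot g*\bigl(f-K(W)\bigr),
\]
which is a continuous compact map of the space of continuous $T$-periodic functions. By Schaefer's theorem \cite{Evans} it suffices to bound all solutions of $W=\vartheta\mathcal TW$ with $0\le\vartheta\le1$.

Such a $W$ solves Eq.~(\ref{cell}) for $\vartheta K$ and $\vartheta f$, with $V=-F$. Let $M=\av{|f|}$. Comparison with the zero solution of the unforced problem in Eq.~(\ref{lip}) gives $|\dot\xi|\le|F|+2M$. The energy balance then gives
\[
0\le\av{\lambda W}=-F^2+\vartheta\av{f\dot\xi}\le-F^2+M(|F|+2M).
\]
Hence $|F|\le2M$ and $|W|\le6M$, as required.

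If $K$ has jumps, we use the continuous Yosida approximations $K_n$, defined by $K_n(v)\in K(v-K_n(v)/n)$. The corresponding solutions obey $|W_n|\le6M$, so $\lambda_n$ and $\dot W_n$ are uniformly bounded. Along a subsequence $W_n\to W$ uniformly and $\lambda_n\to\lambda$ weakly in $L^2$. All limit points of $\lambda_n(t)$ lie in the interval $K(W(t))$. Thus $\lambda\in K(W)$, and Eq.~(\ref{conv}) passes to the limit.

The monotone graph $\Ke$ therefore meets every line $V+F=\sigma$, which means that it is maximal monotone (Minty's criterion \cite{Brezis}). By Eqs.~(\ref{lip}) and (\ref{mono}), $V$, $F$ and $W$ depend continuously on $\sigma$.

Furthermore, $\min W\to\infty$ as $\sigma\to\infty$. If $F$ stays bounded, this follows from $V\to\infty$ and Eq.~(\ref{lip}). If $F\to\infty$, we note that $\dot W$ cannot be positive throughout a neighbourhood of a minimum of $W$. Consequently the right limit of $K$ satisfies
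\[
K(\min W+0)\ge F-\sup|f|-\max|\xi|\ge\tfrac56F-{\rm const},
\]
and again $\min W\to\infty$. In the same way $\max W\to-\infty$ as $\sigma\to-\infty$. So $\Ke$ is defined for all $V$, and $W(0)$ takes all real values. Every initial state can thus be written as
\begin{equation}\label{init}
x(0)=z(0)+\xi(0;\dot z(0)),\qquad \dot x(0)=\dot z(0)+\dot\xi(0;\dot z(0)).
\end{equation}
If several choices of $z(0)$, $\dot z(0)$ are possible, any of them may be used.

We now turn to the error. The operator $(z,p)\mapsto(-p,z+\Ke(p))$ is maximal monotone in the plane. By Theorem~3.1 of Ref.~\cite{Brezis}, Eq.~(\ref{slow}) has a unique solution with $(z,\dot z)$ Lipschitz, whose right derivative exists at every $t$, is right-continuous and satisfies the inclusion. With this derivative, the function $F(t)=-\ddot z-z\in\Ke(\dot z(t))$ is right-continuous and locally bounded.

Fix $F_*\in\Ke(0)$, so that $z=-F_*$ is an equilibrium. Let $G_0(V)$ be the element of $\Ke(V)-F_*$ of least modulus. We define the reduced force, the initial amplitude and the error by
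\begin{equation}\label{defs}
\begin{gathered}
\Phi(t)=G_0(\dot z(t)),\qquad R^2=(z(0)+F_*)^2+\dot z(0)^2,\\
E(t)^2=\bigl[x-z-\xi(t;\dot z)\bigr]^2+\bigl[\dot x-\dot z-\dot\xi(t;\dot z)\bigr]^2 .
\end{gathered}
\end{equation}
Equation (\ref{init}) says that $E(0)=0$.

Divide $[0,t]$ by equally spaced points $t_j=j\tau$. Let $\xi_j$, $\lambda_j$, $W_j$ solve Eq.~(\ref{cell}) for $V_j=\dot z(t_j)$ and $F_j=F(t_j)$, and let $\mu\in K(\dot x)$ be the true damper force. On $(t_{j-1},t_j)$ the function $y_j=x-z-\xi_j$ satisfies
\[
\ddot y_j+y_j=-(\mu-\lambda_j)+F-F_j,\qquad \dot y_j=(\dot x-W_j)-(\dot z-V_j).
\]
Since $(\mu-\lambda_j)(\dot x-W_j)\ge0$, we get
\[
\frac12\frac{\dd}{\dd t}(y_j^2+\dot y_j^2)\le|\mu-\lambda_j|\,|\dot z-V_j|+|F-F_j|\,|\dot y_j| .
\]
The forces $\mu$ and $\lambda_j$ are uniformly bounded on $[0,t]$, and $\dot z$ is Lipschitz. The first term on the right is therefore at most $C\tau$, with $C$ independent of $\tau$.

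For $\eta>0$, the quantity $(y_j^2+\dot y_j^2+\eta^2)^{1/2}$ thus grows at a rate not exceeding $C\tau/\eta+|F-F_j|$. When $\xi_{j-1}$ is replaced by $\xi_j$, it changes by at most $(4/\omega)|\Phi(t_j)-\Phi(t_{j-1})|$. Here we have used Eq.~(\ref{lip}) and the fact that $\xi$ depends on $V$ only. Summing over $j$,
\[
E(t)\le\eta+\frac{Ct\tau}{\eta}+\sum_j\int_{t_{j-1}}^{t_j}|F-F_j|\,\dd s+\frac4\omega\Var_{[0,t]}\Phi ,
\]
where $\Var$ is the total variation. As $\tau\to0$ the sum vanishes, by right-continuity of $F$ and dominated convergence. Letting then $\eta\to0$, we obtain
\begin{equation}\label{var}
E(t)\le\frac4\omega\Var_{[0,t]}\Phi .
\end{equation}

It remains to bound the variation without using the shape of $\Ke$. We do this by counting how often the force can exceed a given level. Put $y=z+F_*$, $p=\dot z$ and $G=F-F_*$. Then
\[
\dot y=p,\qquad \dot p=-y-G,\qquad Gp\ge cp^2,
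\]
so $r=(y^2+p^2)^{1/2}$ is nonincreasing and $r\le R$.

Fix a level $\gamma>0$. The set $\{V:G_0(V)>\gamma\}$ is empty or is a half-line $(P,\infty)$ with $P\ge0$. In the second case let $\Gamma=G_0(P+0)\ge\gamma$. We call an \emph{excursion} a maximal time interval on which $p>P$ and which does not contain the instant $0$.

Suppose that an excursion starts at $(y,p)=(-b,P)$. During it $G\ge\Gamma$, so $(y+\Gamma)^2+p^2$ does not increase. Since $p>P$ and $y$ increases, this requires $b>\Gamma$. If the excursion ends at $(y_1,P)$, it also gives $y_1\le b-2\Gamma$. Moreover $y_1\ge-\Gamma$, for otherwise $\dot p$ would be positive just before the end, where $G\to\Gamma$.

If a later excursion starts at $(-b',P)$, the monotonicity of $r$ gives $|y_1|\ge b'>\Gamma$, and so $y_1>0$. Between the two excursions the trajectory must then cross the whole quadrant $y>0$, $p<0$. There we write $y=r\cos\theta$, $p=-r\sin\theta$ and find
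\[
\dot\theta=1+yG/r^2\le1,\qquad \dot r/r\le-c\sin^2\theta\le-c\,\dot\theta\sin^2\theta .
\]
The crossing takes a time of at least $\pi/2$ and multiplies $r$ by at most ${\rm e}^{-\beta}$, where $\beta=\pi c/4$. Hence $b'\le{\rm e}^{-\beta}y_1$, and
\begin{equation}\label{rec}
b\ge2\gamma+{\rm e}^{\beta}b' .
\end{equation}

If $n$ excursions start in $[0,t]$, then $n-1\le2t/\pi$. The first has $b\le R$ and the last has $b>\gamma$. Iterating Eq.~(\ref{rec}) and using the convexity of the exponential, we get
\[
\frac R\gamma>1+\sum_{j=0}^{n-2}\bigl({\rm e}^{\beta j}+{\rm e}^{\beta(j+1)}\bigr)\ge S(n-1),
\qquad S(u)=1+2\int_0^u{\rm e}^{\beta s}\dd s .
\]
So an $n$-th excursion is possible only for levels $\gamma<R/S(n-1)$.

On any partition, the variation of $\Phi^+=\max(\Phi,0)$ is the integral over $\gamma>0$ of the number of passages across the level $\gamma$. Each excursion contributes at most two passages, and there is at most one more if $\Phi(0)>\gamma$. Therefore
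\[
\Var_{[0,t]}\Phi^+\le\Phi^+(0)+2R\left(1+\int_0^{2t/\pi}\frac{\dd u}{S(u)}\right).
\]
For $u\le1/\beta$ we use $S(u)\ge1+2u$. The range $u>1/\beta$ contributes at most $\frac12\int_1^\infty({\rm e}^s-1)^{-1}\dd s<\frac14$ to the integral. The negative part of $\Phi$ is treated in the same way. Inserting both parts into Eq.~(\ref{var}), we arrive at the main result.

\emph{For every damper and excitation of Sec.~2, every $\omega\ge5$, every initial state written as in Eq.~(\ref{init}) and all $t\ge0$,}
\begin{equation}\label{main}
E(t)\le\frac4\omega\left\{|\Phi(0)|+R\left[5+2\ln\left(1+\frac4\pi\min\Bigl(t,\frac2c\Bigr)\right)\right]\right\}.
\end{equation}
For $c=0$ the minimum equals $t$. The quantities $R$ and $\Phi(0)$ measure the initial disturbance, and $\Phi(0)=0$ if the slow motion starts from rest. The parameters $k_2$, $\Delta k$ and $x_0$ do not otherwise appear. For a Bingham damper with $k_1>0$ and $|\alpha|<1$, the error is $O(1/\omega)$ on the whole time axis.

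The equilibrium involves no error at all. Comparing Eqs.~(\ref{model}) and (\ref{cell}), the $T$-periodic motions are precisely $x=-F_*+\xi(t;0)$ with $F_*\in\Ke(0)$.

The order $1/\omega$ cannot be improved. To see this, put
\[
B=\frac{a\omega}{\omega^2-1},
\]
and take $k_1=\Delta k=0$, $k_2=B\omega$ and $\omega$ divisible by 4. The two roads $f=\pm a\sin\omega t$ differ by a time shift, so they have the same $\Ke$. For $V>B$ their fast motions are $\mp(B/\omega)\sin\omega t$. Choose $F_*=0$, $z(0)=-k_2$ and $\dot z(0)=8k_2$, so that $R=\sqrt{65}\,k_2$ and $\Phi(0)=k_2$.

Let $s=t-\pi/2$, and let $s_0\in(0,\pi/2)$ solve $8\omega\sin s_0=\cos\omega s_0$. Then $\omega s_0\le\pi/16$. For $0\le t\le\pi$ the exact solutions are
\[
x_\pm=-k_2+8k_2\cos s\mp\frac B\omega\sin\omega s+2k_2\bigl[1-\cos(s\pm s_0)\bigr]H(s\pm s_0),
\]
where $H$ is the unit step. Indeed, $\dot x_\pm$ changes sign only at $s=\mp s_0$. For $|s|\le\pi/3$ we have $\ddot x_\pm\le k_2(3-8\cos s)<0$, and for larger $|s|$ the term $-8k_2\sin s$ dominates the velocity. It follows that
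\begin{equation}\label{sharp}
x_+(\pi)-x_-(\pi)=\frac{k_2}{2\omega}\cos\omega s_0>0.06\,\frac R\omega .
\end{equation}
The fast displacement is only $O(x_0)=O(R/\omega^2)$ here. Any splitting with a fast displacement of this size, and with the same slow coordinate for both roads, must therefore err by at least $0.03R/\omega-O(R/\omega^2)$ on one of them.

We now evaluate $\Ke$ for the Bingham damper (\ref{bingham}) on a harmonic road. Let
\[
c_\pm=k_1(1\pm\alpha),\qquad \varphi=V+a\omega\cos\omega t,\qquad Q=f+F-\Delta k-\xi ,
\]
so that $\dot Q=\varphi-W$. A \emph{stroke} is a maximal interval on which $\pm W>0$. There Eq.~(\ref{cell}) gives
\begin{equation}\label{stroke}
\dot W=Q\mp k_2-c_\pm W,\qquad \ddot W+c_\pm\dot W+W=\varphi .
\end{equation}
During a \emph{stop} we have $W=0$ and $|Q|\le k_2$.

If $\pm V\ge a\omega[(\omega^2-1)^2+c_\pm^2\omega^2]^{-1/2}$, the periodic solution of the linear equation (\ref{stroke}) keeps its sign, and $\Ke(V)=K(V)$. Otherwise $W$ has zeros. Consider a stroke which starts at $t_\pm$ and has length $\ell_\pm\le T$. The impulse response of Eq.~(\ref{stroke}) is $U_\pm(s)={\rm e}^{-c_\pm s/2}\sin(\nu_\pm s)/\nu_\pm$, where $\nu_\pm^2=1-c_\pm^2/4$ (the limit is taken if $\nu_\pm=0$). Since $W$ vanishes at both ends, the initial value of $\dot W$ is $-I_\pm$ and the final one is $J_\pm$, where
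\begin{equation}\label{IJ}
\begin{split}
I_\pm&=\int_0^{\ell_\pm}\frac{U_\pm(\ell_\pm-s)}{U_\pm(\ell_\pm)}\,\varphi(t_\pm+s)\,\dd s,\\
J_\pm&=\int_0^{\ell_\pm}\frac{U_\pm(-s)}{U_\pm(-\ell_\pm)}\,\varphi(t_\pm+s)\,\dd s .
\end{split}
\end{equation}
These integrals are elementary, and their weights are positive because $T<\pi$.

There is at most one stroke of each sign per period. As $I_+\le0\le I_-$, a positive stroke meets an interval where $\varphi<0$, and a negative stroke meets one where $\varphi>0$. Each period has one interval of each kind. Suppose that two positive strokes met the same interval with $\varphi<0$. No negative stroke could lie between them, so $W\ge0$ just before the later one starts. This excludes $Q>k_2$ at its start. It would therefore start with $\dot W=0$ and $\ddot W=\varphi<0$, which is impossible. Negative strokes are treated alike.

Let $N_\pm$ be the integral of $\varphi$ over the stop, possibly of zero length, which precedes the stroke $\pm$. Continuity of $Q$ gives
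\begin{equation}\label{match}
I_++J_-+N_+=2k_2,\qquad I_-+J_++N_-=-2k_2 ,
\end{equation}
together with $I_\pm=0$ whenever the preceding stop has positive length. If there is only one stroke, Eq.~(\ref{match}) is replaced by $I+J+N=0$. We thus have at most four equations for the switching times. A root for which the strokes have the right signs, and $|Q|\le k_2$ during stops, gives the unique fast motion, and then $\Ke(V)=\Delta k+\av Q$. If there is no stroke, the damper is locked. This happens exactly when $V=0$ and $|F-\Delta k|\le k_2-a$. So for $k_2>a$ the jump of the characteristic survives the vibration, although $K_0$ is continuous.

For weak dampers we recover the known result. By Eq.~(\ref{conv}),
\[
|W-V+B\cos\omega t|\le h\bigl(k_2+|\Delta k|+2k_1\max|W|\bigr).
\]
Let $\omega\to\infty$ with $A$, $V$ and the damper fixed. Then $W-V+A\cos\omega t\to0$ uniformly, and $\Ke(V)\to K_0(V)$ by dominated convergence.

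For strong dampers $K_0$ fails even without sticking. Take $k_1=\Delta k=0$ and $k_2>0$. Suppose that $\lambda=k_2$ for $|t-t_c|<u$ and $\lambda=-k_2$ during the rest of the period. Then $\omega u=\pi/2+\psi$, where $\psi=\pi F/(2k_2)$. For $|t-t_c|\le u$, Eq.~(\ref{conv}) gives
\[
W=V-B\cos\omega t-2k_2\frac{\sin(h-u)}{\sin h}\sin(t-t_c).
\]
The conditions $W(t_c\pm u)=0$ read $V=-B\cos\omega t_c\sin\psi$ and $B\sin\omega t_c=D$, with $D$ given below. Choosing $\cos\omega t_c<0$, we get
\begin{equation}\label{coulomb}
V=\sqrt{B^2-D^2}\,\sin\psi,\qquad D=k_2\frac{\cos(2\psi/\omega)-\cos h}{\sin h\cos\psi}.
\end{equation}
This kind of calculation is classical. At $F=0$ it gives Den Hartog's solution \cite{DenHartog}, and related biased solutions are used for vibrating conveyors \cite{Blekhman} and relay systems \cite{Boiko}. What Eq.~(\ref{main}) adds is that such steady solutions also govern the transients.

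We still have to check the assumed signs. At $F=0$ we have $D=D_0=k_2\tan(h/2)$, and for $s=t-t_c\in[-h/2,h/2]$,
\[
W=\sqrt{B^2-D_0^2}\,\cos\omega s+D_0\left[\sin\omega s-\frac{\sin s}{\sin(h/2)}\right].
\]
The bracket is odd in $s$. For $\theta=\omega s\in[0,\pi/2]$ it is nonnegative, because $\sin\omega s/\sin s$ decreases. By concavity of the sine it is at most $\sin\theta-2\theta/\pi$. This in turn is at most $(2/\pi)\cos\theta$, since $\cos\theta+\theta-(\pi/2)\sin\theta$ decreases to zero at $\pi/2$. Hence $W$ is positive inside the stroke, with nonzero slopes at its ends, whenever $D_0\sqrt{1+4/\pi^2}<B$. The other stroke follows by antisymmetry, and the signs persist for small $|F|$. Under this condition Eq.~(\ref{coulomb}) gives
\begin{equation}\label{slope}
\Ke'(0)=\frac{2k_2}{\pi\sqrt{B^2-k_2^2\tan^2(h/2)}},\qquad\text{whereas}\qquad K_0'(0)=\frac{2k_2}{\pi A}.
\end{equation}

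Now let $\omega\to\infty$ at fixed $\kappa=k_2/a$. The condition becomes $\kappa<(1+\pi^2/4)^{-1/2}\approx0.537$, and the ratio of the two slopes tends to $(1-\pi^2\kappa^2/4)^{-1/2}$. For $\kappa=1/2$ this ratio is about $1.62$.

Both slopes are then of order $\omega$. A small offset $R$, released with $\dot z(0)=0$, therefore decays in either slow equation with a time constant equal to the slope (we let $R\to0$ first and then $\omega\to\infty$). For $\kappa=1/2$ and $t=\omega/\pi$, Eq.~(\ref{old}) predicts a remaining offset of $0.37R$, while Eq.~(\ref{slow}) predicts $0.54R$. By Eq.~(\ref{main}), Eq.~(\ref{slow}) is accurate at that time to $O(R\,\omega^{-1}\ln\omega)$. The error of Eq.~(\ref{old}) thus stays near $0.17R$, however high the frequency.

\section{Summary and Conclusions}

We have studied an oscillator with an MR damper under fast periodic excitation, without assuming that the damper is weak. The effective characteristic was defined by the full fast motion at frozen slow velocity. It exists and is monotone for every monotone damper, and it gives the exact shift of the equilibrium. The resulting splitting obeys the explicit bound (\ref{main}), whose order in $\omega$ is optimal and whose constants do not deteriorate at grazing, stick-slip or lock-up.

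For the Bingham damper on a harmonic road, the characteristic follows from at most four equations in elementary functions. The formula of Ref.~\cite{BLK} is its weak-damper limit. In a strong field the ratio $k_2/(\omega^2x_0)$ is a second control parameter, in addition to $\omega x_0$.

The numerical constants in Eq.~(\ref{main}) have not been optimized, and we do not know whether the logarithm is necessary. For a particular slow trajectory Eq.~(\ref{var}) is sharper. Dampers with hysteresis or a falling characteristic, and models with several degrees of freedom, are not covered by the present proof.

\end{document}
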